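\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\mt}{\widetilde m}
\newcommand{\meV}{\,{\rm meV}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\Kb}{{\cal K}}

\title{SMALL LEPTONIC CP VIOLATION\\ IS SUFFICIENT FOR LEPTOGENESIS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thermal leptogenesis is considered in the type I see-saw model with
hierarchical heavy neutrinos and a real orthogonal matrix $R$, so that all
CP violation resides in the neutrino mixing matrix $U$. With the Dirac phase
as the only source, this scenario has been found to require
$|\sin\theta_{13}\sin\delta|\gtrsim 0.04$--$0.09$. The requirement
disappears when the second heavy neutrino is much heavier than $10^{12}$ GeV.
Its decays conserve CP, but produce a traceless flavour asymmetry matrix,
which charged lepton interactions and the lightest heavy neutrino later
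convert into a baryon asymmetry. The kinetic equations are solved
analytically in the approximation of successive flavour regimes, with
$\Delta L=2$ wash-out included. For both the normal and the inverted
hierarchical spectrum, $|J_{\rm CP}|\geq4\times10^{-4}$ is shown to be
\emph{sufficient} for reproducing the observed asymmetry, in size and sign,
whatever the Majorana phases. With the Dirac phase alone,
$|\sin\delta|\geq0.01$ suffices. Spectra with a non-zero lightest mass are
also treated.
\end{abstract}

\section{Introduction (Preliminary Remarks)}

Lepton flavour effects~\cite{flavour} allow the CP violation needed in
leptogenesis~\cite{FY} to come entirely from the phases of the neutrino
mixing matrix~\cite{PPR,BGJ}. The results on this possibility are reviewed
by Petcov~\cite{Petcov}. Suppose that the heavy neutrinos are hierarchical,
that the heaviest one decouples, and that the Dirac phase $\delta$ is the
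only source of CP violation. For the normal hierarchical (NH) light spectrum,
the decays of the lightest heavy neutrino $N_1$ then give enough baryons only
if~\cite{PPR,Petcov}
\begin{equation}
|\sin\theta_{13}\sin\delta|\gtrsim0.09\,,\qquad
|J_{\rm CP}|\gtrsim2\times10^{-2}\,,
\label{old}
\end{equation}
that is, $|\sin\delta|\gtrsim0.6$. For the inverted hierarchical (IH)
spectrum the mechanism fails if the matrix $R$ of the orthogonal
parametrisation is real~\cite{PRST,PPR}.

Later work has extended the scenario in several directions. A non-zero
lightest neutrino mass lowers the limits in Eq.~(\ref{old}) to $0.04$ and
$0.009$ in favourable cases~\cite{MPST}. The decays of the heavier neutrinos
were included in Ref.~\cite{ABD}. They were taken to matter only for
$M_{2,3}\lesssim10^{12}$ GeV, and the hierarchical case was found to be
marginal. Density matrix calculations showed that the asymmetry from $N_1$
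decays reaches a plateau above $10^{12}$ GeV~\cite{MPPT,GMP}, where
Ref.~\cite{MPPT} found that the Dirac phase alone requires fine-tuned
cancellations in the light neutrino masses. Other viable variants use such
cancellations at lower scales~\cite{MPPT}, or quasi-degenerate heavy
neutrinos~\cite{ABD,low}. Meanwhile, the oscillation data for normal ordering
are compatible with $\sin\delta=0$ within $1\sigma$~\cite{nufit}. It is
therefore important to know whether a small $\sin\delta$ would exclude the
simplest version, which has neither degeneracies nor cancellations.

We will show that it would not. We use the three-stage ``phantom''
mechanism found by Antusch, Di Bari, Jones and King~\cite{ADJK} and treated
with density matrices by Blanchet, Di Bari, Jones and Marzola~\cite{BDJM}.
In it, flavour asymmetries with zero sum are produced by $N_2$ and washed out
unequally by $N_1$. The mechanism, and the halved wash-out of these
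asymmetries at production, are due to those authors. A related separation of
CP violation from $B-L$ violation occurs in wash-in
leptogenesis~\cite{washin}. What is new here, to our knowledge, is the
solution for real $R$ and the sufficient conditions on the low energy phases
that follow from it. For the NH and IH spectra these conditions are weaker
than Eq.~(\ref{old}) by a factor of at least 50, and weaker than the limits
of Ref.~\cite{MPST} by a factor of more than 20. The condition on
$J_{\rm CP}$ needs no assumption about the Majorana phases.

\section{The Neutrino Mixing}

We write $U=V\,{\rm diag}(1,e^{i\alpha_{21}/2},e^{i\alpha_{31}/2})$, with
\begin{equation}
V=\begin{pmatrix}
c_{12}c_{13}&s_{12}c_{13}&s_{13}e^{-i\delta}\\
-s_{12}c_{23}-c_{12}s_{23}s_{13}e^{i\delta}&
c_{12}c_{23}-s_{12}s_{23}s_{13}e^{i\delta}&s_{23}c_{13}\\
s_{12}s_{23}-c_{12}c_{23}s_{13}e^{i\delta}&
-c_{12}s_{23}-s_{12}c_{23}s_{13}e^{i\delta}&c_{23}c_{13}
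\end{pmatrix}.
\end{equation}
All our bounds hold throughout the ranges
\begin{equation}
0.27\leq s_{12}^2\leq0.35\,,\qquad 0.020\leq s_{13}^2\leq0.025\,,\qquad
0.42\leq s_{23}^2\leq0.60\,,
\label{ranges}
\end{equation}
which contain the $3\sigma$ ranges of Ref.~\cite{nufit}. For every $\delta$
they imply
\begin{equation}
0.233\leq|U_{\tau1}|\leq0.562\,,\quad 0.45\leq|U_{\tau2}|\leq0.734\,,\quad
0.39\leq|U_{\tau3}|^2\leq0.569\,,\quad |U_{\mu3}|^2\geq0.39\,.
\label{Ubounds}
\end{equation}
For normal ordering we take $m_2^2-m_1^2=(8.7\meV)^2$ and
$m_3^2-m_1^2=(50\meV)^2$. For inverted ordering we take
$m_1^2-m_3^2=(49.1\meV)^2$ and $m_2^2-m_3^2=(49.8\meV)^2$. The NH and IH
spectra are the two cases in which the lightest mass $m_{\min}$ vanishes.

\section{CP Violation in the Lepton Sector}

\subsection{Dirac and Majorana CP Violation}

For a pair $i<j$ of light neutrinos define
\begin{equation}
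t_l^{ij}={\rm Im}\,(U_{li}^*U_{lj})\,,\qquad \sum_{l=e,\mu,\tau}t_l^{ij}=0\,,
\qquad \bar t^{\,ij}=\max\big(|t_e^{ij}|,|t_\tau^{ij}|\big)\,.
\end{equation}
The three products $U_{li}^*U_{lj}$ are the sides of a unitarity triangle of
area $|J_{\rm CP}|/2$. The Majorana phases rotate this triangle~\cite{AB},
but they cannot flatten it. Indeed,
$J_{\rm CP}=\pm{\rm Im}[(U_{ei}^*U_{ej})(U_{\tau i}^*U_{\tau j})^*]$ gives
$|J_{\rm CP}|\leq(|U_{ei}U_{ej}|+|U_{\tau i}U_{\tau j}|)\,\bar t^{\,ij}$.
We have $|U_{e2}U_{e3}|\leq0.094$, $|U_{\tau2}U_{\tau3}|\leq0.475$,
$|U_{e1}U_{e2}|\leq0.49$ and $|U_{\tau1}U_{\tau2}|\leq0.305$. Hence, for all
Majorana phases,
\begin{equation}
|J_{\rm CP}|\leq0.57\,\bar t^{\,23}\,,\qquad
|J_{\rm CP}|\leq0.80\,\bar t^{\,12}\,.
\label{Jt}
\end{equation}
By ``the Dirac phase alone'' we mean that $\alpha_{21}$ and $\alpha_{31}$ are
multiples of $2\pi$. In that case
\begin{equation}
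|t_e^{23}|=s_{12}c_{13}|s_{13}\sin\delta|\,,\quad
|t_\tau^{12}|=s_{23}c_{23}|s_{13}\sin\delta|\,,\quad
|t_\tau^{13}|=c_{12}c_{23}^2c_{13}|s_{13}\sin\delta|\,.
\label{tDirac}
\end{equation}
The three coefficients are at least $0.513$, $0.489$ and $0.318$.

\subsection{Flavour Content of Real Superpositions}

We will also need the probabilities
\begin{equation}
p_l(\chi)=|U_{li}\cos\chi+U_{lj}\sin\chi|^2\,.
\label{pl}
\end{equation}
This is a real quadratic form in $(\cos\chi,\sin\chi)$, with trace
$\sigma_l=|U_{li}|^2+|U_{lj}|^2$ and determinant $(t_l^{ij})^2$. Its minimum
$p_l^-$ and maximum $p_l^+$ therefore obey
\begin{equation}
p_l^-+p_l^+=\sigma_l\,,\qquad p_l^-p_l^+=(t_l^{ij})^2\,,\qquad
p_l^-\leq\min\big(\sigma_l/2,\;2(t_l^{ij})^2/\sigma_l\big)\,.
\label{pm}
\end{equation}
So when CP violation is small, some real superposition almost avoids the
flavour $l$. This will protect the asymmetry from wash-out.

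\section{The See-Saw Mechanism and Leptogenesis}

\subsection{The Setting}

The neutrino Yukawa couplings are
$\lambda=v^{-1}\sqrt M\,R\,\sqrt m\,U^\dagger$, with $v=174$ GeV~\cite{CI}.
We take $R$ to be \emph{real} and orthogonal. Then $|R_{kj}|\leq1$, and there
are no large cancellations in the light neutrino masses. Let $r_k$ be the
rows of $R$. The neutrino $N_k$ couples to the flavour vector
\begin{equation}
a_k=U\sqrt m\;r_k\,,\qquad
a_k^\dagger a_{k'}=r_k\cdot m\,r_{k'}\equiv\mt_{kk'}\,,\qquad
\mt_k\equiv\mt_{kk}\,.
\end{equation}
All the $\mt_{kk'}$ are real, so all total decay asymmetries vanish. We fix
\begin{equation}
M_1\ll10^{12}\GeV\,,\qquad M_2=10^{14}\GeV\,,\qquad M_3=5M_2\,.
\label{masses}
\end{equation}
For the spectra considered, $(\lambda\lambda^\dagger)_{kk}=\mt_kM_k/v^2<1$.
The evolution starts at a temperature $T\geq M_2$, with no asymmetry and an
arbitrary $N_2$ abundance.

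As in Refs.~\cite{ADJK,BDJM}, we treat three stages in succession:
\begin{itemize}
\item[i)] $N_2$ decays, with the charged lepton Yukawa couplings neglected;
\item[ii)] those couplings remove the coherences between flavours;
\item[iii)] inverse decays into $N_1$ act on what remains.
\end{itemize}
Asymmetries from $N_1$ and $N_3$ decays, $N_1$ loops, $\Delta L=1$
scatterings, spectator processes and the running of parameters are
neglected. Within this scheme, every step below is an identity or an
inequality. The accuracy of the scheme is discussed in
Section~\ref{sec:acc}.

\subsection{The Decays of $N_2$}

Let $z=M_2/T$. Let $N$ be the abundance of $N_2$, and $\Delta$ the Hermitian
matrix of $B/3-L_l$ asymmetries. Both refer to a comoving volume that
contains one photon at high temperature. The kinetic equations are
\begin{align}
\frac{dN}{dz}&=-D\,(N-N^{\rm eq})\,,\label{kinN}\\
\frac{d\Delta}{dz}&=\epsilon\,D\,(N-N^{\rm eq})-\frac W2\{P,\Delta\}
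-\frac{\omega}{4z^2}\Big(\{\kappa\kappa^\dagger,\Delta\}
+2\kappa\Delta^T\kappa^\dagger\Big)\,.\label{kinD}
\end{align}
Here $\Kb_n$ are the modified Bessel functions, $P=a_2a_2^\dagger/\mt_2$,
and
\begin{equation}
N^{\rm eq}=\tfrac38z^2\Kb_2\,,\quad D=Kz\frac{\Kb_1}{\Kb_2}\,,\quad
W=\frac K4z^3\Kb_1\,,\quad K=\frac{\mt_2}{m_*}\,,\quad m_*=1.08\meV\,.
\end{equation}
The first two terms of Eq.~(\ref{kinD}) are those of
Refs.~\cite{BDJM,MPPT}. The last term describes the $\Delta L=2$ scatterings
due to $N_2$ and $N_3$ exchange, with $\kappa=a_2a_2^T+a_3a_3^T$. It has the
flavour covariant form of Ref.~\cite{LS} and the normalisation of
Ref.~\cite{BDP}, $\omega=0.186\,(M_2/10^{10}\GeV)\,{\rm eV}^{-2}$. For real
$R$, the CP asymmetry matrix of Ref.~\cite{BDJM} becomes
\begin{equation}
\epsilon=g\,\epsilon_0\,\rho\,S\,,\qquad
S=\frac i2\big(a_2a_3^\dagger-a_3a_2^\dagger\big)\,,\qquad
\rho=\frac{\mt_{23}}{\mt_2}\,,\qquad
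\epsilon_0=\frac{3M_2}{16\pi v^2}=\frac{1.97\times10^{-4}}{\rm meV}\,.
\label{eps}
\end{equation}
With $x=M_3^2/M_2^2$, the loop factor is
\[
g=\frac{2x}{3}\Big[(1+x)\ln\frac{1+x}{x}-\frac{2-x}{1-x}\Big]
+\frac{2\sqrt x}{3(x-1)}\,.
\]
It equals $1.16$ for $M_3=5M_2$ and tends to 1 for large $x$. We use only
$g\geq1$.

Let $0<\mu_-\leq\mu_+$ be the eigenvalues of the form $m$ restricted to the
plane orthogonal to $r_1$, and let $r_\mp$ be its unit eigenvectors. Write
$r_2=r_-\cos\theta+r_+\sin\theta$ and $r_3=-r_-\sin\theta+r_+\cos\theta$.
Then
\begin{equation}
\mt_2=\mu_-\cos^2\theta+\mu_+\sin^2\theta\,,\quad
\mt_{23}=(\mu_+-\mu_-)\sin\theta\cos\theta\,,\quad
\rho^2=\frac{(\mu_+-\mt_2)(\mt_2-\mu_-)}{\mt_2^2}\,.
\label{rho}
\end{equation}
The matrices $S$ and $\kappa$ do not depend on $\theta$.

The source matrix $S$ is an eigenvector of both wash-out terms. First,
$a_3=\rho a_2+a_\perp$ with $a_2^\dagger a_\perp=0$. Since $\rho$ is real,
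$S=\frac i2(a_2a_\perp^\dagger-a_\perp a_2^\dagger)$, and so $\{P,S\}=S$.
Second, the vectors $a_\pm=U\sqrt m\,r_\pm$ are orthogonal, and
\[
S=\tfrac i2\big(a_-a_+^\dagger-a_+a_-^\dagger\big)\,,\qquad
\kappa a_\pm^*=\mu_\pm a_\pm\,,\qquad
\kappa\kappa^\dagger a_\pm=\mu_\pm^2a_\pm\,.
\]
It follows that $\{\kappa\kappa^\dagger,S\}=(\mu_+^2+\mu_-^2)S$ and
$\kappa S^T\kappa^\dagger=-\mu_+\mu_-S$. The exact solution of
Eq.~(\ref{kinD}) is therefore proportional to $S$ at all times. Its final
value is
\begin{equation}
\Delta=g\,\epsilon_0\,\rho\,f\,S\,,\qquad
f=-\int_{z_0}^\infty\frac{dN}{dz}\,E(z)\,dz\,,\qquad
E(z)=e^{-u(z)-b/z}\,,
\label{sol}
\end{equation}
where $z_0\leq1$ is the initial time and
\begin{equation}
u(z)=\frac K8I(z)\,,\qquad I(z)=\int_z^\infty s^3\Kb_1(s)\,ds\,,\qquad
b=\frac\omega4(\mu_+-\mu_-)^2\,.
\end{equation}
Since $\mu_+-\mu_-\leq50\meV$, we have $b<1.2$.

The matrix $U^\dagger SU$ is imaginary and antisymmetric. It describes
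charges that are \emph{even} under the CP symmetry of the neutrino Yukawa
sector, which is why CP-conserving decays can produce them. CP violation
enters in stage ii), which selects the flavour basis. The diagonal elements
in that basis are
\begin{equation}
y_l\equiv S_{ll}={\rm Im}(a_{2l}^*a_{3l})
=\sum_{i<j}\sqrt{m_im_j}\,(R_{2i}R_{3j}-R_{2j}R_{3i})\,t_l^{ij}\,,\qquad
\sum_ly_l=0\,.
\label{y}
\end{equation}
No factor of the $\tau$ Yukawa coupling appears, because $\Delta$ persists
until that coupling reaches equilibrium. The asymmetry thus keeps growing
with $M_2$ beyond $10^{12}$ GeV, until the $\Delta L=2$ scatterings become
strong.

\subsection{The Efficiency Factor}

We now bound $f$ from below for $K\geq10$. An integration by parts gives
\[
f=N(z_0)E(z_0)+\int_{z_0}^\infty NE'\,dz\,,\qquad E'\geq0\,.
\]
Because $N^{\rm eq}$ decreases, Eq.~(\ref{kinN}) implies
$N(z)\geq N^{\rm eq}(z)[1-\exp(-\int_1^zD)]$ for any initial abundance. For
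$z\geq1$ one has $\Kb_1/\Kb_2\geq0.37$, so $N\geq0.99\,N^{\rm eq}$ for
$z\geq2$. We keep only this region and integrate by parts again. Using
$dN^{\rm eq}/dz=-\frac38z^2\Kb_1$, we obtain
\begin{equation}
f\geq0.99\left[\frac3K\int_2^\infty h(z)\,d\big(e^{-u}\big)
-N^{\rm eq}(2)\,e^{-u(2)}\right],\qquad h(z)=\frac{e^{-1.2/z}}{z}\,.
\label{f1}
\end{equation}
The function $h$ decreases for $z\geq2$, and $N^{\rm eq}(2)<0.381$.

The identity $I=z^3\Kb_2+z^2\Kb_1+3z\Kb_0+3\int_z^\infty\Kb_0$ gives
$I(2)>3.55$. Its last integral is at most $\Kb_0(z)$. Standard tables of
Bessel functions then give:
\begin{center}
\begin{tabular}{c|ccccccccc}
$z_n$&3&4&5&6&7&8&9&10&12\\\hline
$I(z_n)\leq$&2.44&1.49&0.832&0.440&0.223&0.109&0.052&0.024&0.005\\
$h(z_n)$&.2234&.1852&.1573&.1365&.1204&.1076&.0972&.0887&.0754
\end{tabular}
\end{center}
We replace the integral in Eq.~(\ref{f1}) by its lower sum on these nodes and
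sum by parts. This yields $Kf\geq0.99\,[3\Sigma(K)-\nu(K)]$, where
\begin{equation}
\Sigma(K)=\sum_{n=1}^{9}\big[h(z_n)-h(z_{n+1})\big]e^{-KI(z_n)/8}\,,\qquad
\nu(K)=(0.671+0.381K)\,e^{-3.55K/8}\,,
\end{equation}
and $h(z_{10})\equiv0$. Both functions decrease with $K$. Their values are
\[
\Sigma(10)>0.137,\quad\Sigma(20)>0.118,\quad\Sigma(50)>0.100,\quad
\nu(10)<0.054,\quad\nu(20)<0.002\,.
\]
Treating the intervals $[10,20]$ and $[20,50]$ separately, we conclude that
\begin{equation}
f\geq0.035\quad(K=10)\,,\qquad f\geq\frac{0.29}{K}\quad(10\leq K\leq50)\,.
\label{fb}
\end{equation}

\subsection{The Wash-Out by $N_1$}

Let $w=3\pi\mt_1/(8m_*)$, so that $\mt_1=0.9167\,w\meV$, and let
$p_l=|a_{1l}|^2/\mt_1$. Inverse decays into $N_1$ multiply the asymmetry in
an incoherent flavour $l$ by $e^{-wp_l}$~\cite{Vives,BDJM}. The final
asymmetry is
\begin{equation}
Y_B=1.84\times10^{-3}\,g\,\epsilon_0\,f\rho\,F\,,
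\label{YB}
\end{equation}
where the prefactor is $(28/79)\,n_\gamma/s$ at $g_*=106.75$. The function
$F$ depends on the regime in which $N_1$ acts.

In the three-flavour regime (for instance $M_1=10^6$ GeV),
\begin{equation}
F=\sum_ly_l\,e^{-wp_l}\,.
\label{F3}
\end{equation}
In the two-flavour regime (for instance $M_1=5\times10^{10}$ GeV), the
$e$--$\mu$ block remains coherent. Let $n$ be the unit vector along the
$e$--$\mu$ part of $a_1$, and let $n'$ be the unit vector orthogonal to it in
that plane. The asymmetry along $n'$ is not washed out~\cite{proj,BDJM}, so
\begin{equation}
F=y_\tau e^{-wp_\tau}+(n^\dagger Sn)\,e^{-w(1-p_\tau)}+n'^\dagger Sn'\,,
\qquad y_\tau+n^\dagger Sn+n'^\dagger Sn'=0\,.
\label{F2}
\end{equation}

In both regimes $F$ is independent of $\theta$. By Eq.~(\ref{rho}), $f\rho$
is continuous and odd in $\theta$. So if some $R$ gives $|Y_B|$ above the
observed value $Y_B\cong8.7\times10^{-11}$, a rotation of $r_2$ and $r_3$
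gives exactly that value, with the correct sign. By Eq.~(\ref{YB}), it is
enough to find a real $R$ with
\begin{equation}
f\,|\rho F|\geq2.5\times10^{-4}\meV\,.
\label{crit}
\end{equation}

The formulae simplify for $m_{\min}=0$. Let $i<j$ label the two massive
neutrinos, and drop these labels from $t_l$ and $\bar t$. For any
$0<\mt_1<m_i$ and any $\chi$, we may choose
\[
R_{1i}=\sqrt{\mt_1/m_i}\,\cos\chi\,,\qquad
R_{1j}=\sqrt{\mt_1/m_j}\,\sin\chi\,.
\]
The $p_l$ are then given by Eq.~(\ref{pl}). The square of the remaining
element of $r_1$ is $c=1-R_{1i}^2-R_{1j}^2$. The trace and determinant of the
restricted form $m$ are
\begin{equation}
\mu_++\mu_-=m_i+m_j-\mt_1\,,\qquad \mu_+\mu_-=c\,m_im_j\equiv X\,,
\end{equation}
and Eq.~(\ref{y}) gives $y_l=\pm\sqrt X\,t_l$, with a common sign.

Since $n'^\dagger a_1=0$, the $i$ and $j$ components of $n'^\dagger U$ are
real multiples of one complex number. The same is then true of
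$n'^\dagger a_2$ and $n'^\dagger a_3$, so $n'^\dagger Sn'=0$. Thus
$|\rho F|=A\,|G|$, where
\begin{equation}
A^2=\rho^2X=\frac{X\,[\mt_2(m_i+m_j-\mt_1-\mt_2)-X]}{\mt_2^2}
\label{A}
\end{equation}
and, in the three- and two-flavour regimes respectively,
\begin{equation}
G_3=\sum_lt_l\,e^{-wp_l}\,,\qquad
G_2=t_\tau\big[e^{-wp_\tau}-e^{-w(1-p_\tau)}\big]\,.
\label{G}
\end{equation}
A value of $\mt_2$ can be realised whenever the right-hand side of
Eq.~(\ref{A}) is positive. That side is concave in $X$, so on an interval of
$X$ it is smallest at an end point. Unless stated otherwise we take
$\mt_2=10.8\meV$, that is, $K=10$. By Eq.~(\ref{fb}), condition~(\ref{crit})
then holds if
\begin{equation}
A\,|G|\geq7.2\times10^{-3}\meV\,.
\label{critA}
\end{equation}

Both flavour regimes will be needed. For example, if
$U_{\tau j}=U_{\mu j}^*$ and the $U_{ej}$ are real, then Eq.~(\ref{F3})
vanishes for every real $R$, although $|\sin\delta|=1$ (compare
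Ref.~\cite{MN}).

\subsection{The Three Types of Spectrum}

{\it A. NH Spectrum, $m_1=0$.}

\medskip
Here $(i,j)=(2,3)$. Assume $\bar t\geq7\times10^{-4}$.

i) Suppose $|t_e|\geq|t_\tau|$. Use the three-flavour regime, with
$\chi=\pi/2$ and $w=8$. Then $X=371.2\meV^2$ and $A>14.5\meV$. Also
$p_e\leq0.025$ and $p_{\mu,\tau}\geq0.39$. Eliminating $t_\mu$, we find
\begin{equation}
|G_3|=\big|t_e(e^{-wp_e}-e^{-wp_\mu})+t_\tau(e^{-wp_\tau}-e^{-wp_\mu})\big|
\geq(e^{-0.2}-2e^{-3.12})\,|t_e|>0.73\,\bar t\,.
\end{equation}
Hence $A|G_3|>7.4\times10^{-3}\meV$.

ii) Suppose $|t_\tau|>|t_e|$. Use the two-flavour regime, with $w=3$ and with
$\chi$ chosen to minimise $p_\tau$. Then $297\leq X/{\rm meV}^2\leq411.1$,
and $A>16\meV$. By Eq.~(\ref{Ubounds}), $0.68\leq\sigma_\tau\leq0.95$. If
$|t_\tau|\leq0.1$, Eq.~(\ref{pm}) gives $p_\tau<0.03$, and so
$|G_2|>0.85\,\bar t$. If $|t_\tau|>0.1$, it gives $p_\tau\leq0.475$, and so
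$|G_2|>0.1\times0.033$. In either case $A|G_2|>9\times10^{-3}\meV$.

Condition~(\ref{critA}) therefore always holds, and leptogenesis is
successful for
\begin{equation}
\bar t^{\,23}\geq7\times10^{-4}\qquad\text{(NH)}\,.
\label{resNH}
\end{equation}

The Dirac phase alone falls under case i), because then
$t_\tau=-c_{23}^2t_e$. The matrix $R$ used there is a product of two
rotations, by $22.5^\circ$ and $14.4^\circ$. For this fixed matrix,
Eqs.~(\ref{tDirac}), (\ref{fb}) and (\ref{YB}) give
\begin{equation}
|Y_B|>9\times10^{-9}\,|\sin\delta|\,.
\end{equation}
For comparison, the $N_1$ decays considered in Refs.~\cite{PPR,Petcov} give
$|Y_B|\cong1.4\times10^{-10}$ at $|\sin\delta|=1$ and
$M_1=5\times10^{11}$ GeV.

\bigskip
\noindent{\it B. IH Spectrum, $m_3=0$.}

\medskip
Here $(i,j)=(1,2)$ and $0.43\leq\sigma_\tau\leq0.61$. By Eq.~(\ref{pm}),
$p_\tau^-\leq4.66\,t_\tau^2$ and $p_\tau^-\leq0.305$. Assume
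$\bar t\geq4\times10^{-4}$. For $w=48$ and any $\chi$ we have
$253\leq X/{\rm meV}^2\leq285$, and so $A>21\meV$. With this $w$ it is
enough to show that $|G|\geq3.5\times10^{-4}$.

i) Suppose $|t_\tau|\leq\min(|t_e|,0.01)$. Use the three-flavour regime, with
$w=48$ and with $\chi$ chosen to minimise $p_e$. The vector $a_1$ is
orthogonal to the third column of $U$. So, for every $\chi$,
\begin{equation}
\big|s_{23}\sqrt{p_\mu}-c_{23}\sqrt{p_\tau}\big|
\leq\tan\theta_{13}\sqrt{p_e}\leq0.161\sqrt{p_e}\,.
\label{orth}
\end{equation}
At the minimum of $p_\tau$ we have $\sqrt{p_\tau}\leq0.022$, and
Eq.~(\ref{orth}) gives $\sqrt{p_\mu}\leq0.275$. Therefore $p_e^+\geq0.92$.
Since $\sigma_e\leq0.98$, Eq.~(\ref{pm}) implies
\[
p_e^-\leq0.06\,,\qquad|t_e|\leq0.25\,,\qquad p_e^-\leq t_e^2/0.92\,.
\]
At the minimum of $p_e$ we thus have $p_\mu+p_\tau\geq0.94$, and the
right-hand side of Eq.~(\ref{orth}) is below $0.04$. If one of $p_\mu$ and
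$p_\tau$ were at most $0.25$, the other would be below $0.46$, which is
impossible. Both therefore exceed $0.25$. Using $|t_\mu|\leq2|t_e|$, we get
\begin{equation}
|G_3|\geq|t_e|\,\big(e^{-53t_e^2}-2\times10^{-5}\big)>3.9\times10^{-4}\,.
\end{equation}
The last step follows by checking the two ends of the interval
$4\times10^{-4}\leq|t_e|\leq0.25$, on which the function rises and then
falls.

Outside case i) we have $|t_\tau|\geq4\times10^{-4}$. We then use the
two-flavour regime, with $\chi$ chosen to minimise $p_\tau$.

ii) Suppose $|t_\tau|\leq0.15$. Take $w=48$. Checking the end points again,
we find
\begin{equation}
|G_2|\geq|t_\tau|\,\big(e^{-224t_\tau^2}-e^{-42}\big)>3.9\times10^{-4}\,.
\end{equation}

iii) Suppose $|t_\tau|>0.15$. Take $w=4$ and $\theta=\pi/4$. Then
$\mu_++\mu_-=95.23\meV$, while $\mu_+\geq m_1$ by the interlacing of
eigenvalues. It follows that $\rho>0.031$, $K<44.1$ and $\sqrt X>47.5\meV$.
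Moreover $|G_2|>0.15\,(e^{-1.22}-e^{-2.78})>0.034$. Equation~(\ref{fb}) now
gives $f|\rho F|>3.2\times10^{-4}\meV$, so condition~(\ref{crit}) holds.

Leptogenesis is thus successful for
\begin{equation}
\bar t^{\,12}\geq4\times10^{-4}\qquad\text{(IH)}\,.
\label{resIH}
\end{equation}
For $N_1$ decays with real $R$, the asymmetry is suppressed by the small
difference $m_2-m_1$~\cite{PRST,PPR}. Here that difference is replaced by
$\mu_+-\mu_-$, which is large in cases i) and ii).

\bigskip
\noindent{\it C. Either Ordering, $0.05\meV\leq m_{\min}\leq30\meV$.}

\medskip
Take $r_1=(0,1,0)$, so that $R$ involves a single rotation angle, and use the
two-flavour regime. Then $\{\mu_-,\mu_+\}=\{m_1,m_3\}$ and
$|y_\tau|=\sqrt{\mu_+\mu_-}\,|t_\tau^{13}|$. Also $w>9.4$, and
$p\equiv p_\tau=|U_{\tau2}|^2$ lies between $0.20$ and $0.54$. Since
$Sa_1=0$, we have $n^\dagger Sn=y_\tau\,p/(1-p)$. Equation~(\ref{F2}) becomes
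\begin{equation}
F=-y_\tau\Big[1-e^{-wp}+\frac{p}{1-p}\big(1-e^{-w(1-p)}\big)\Big]\,,\qquad
|F|\geq1.09\,|y_\tau|\,.
\end{equation}

For $\mu_-\leq8.64\meV$ we choose $\mt_2=10.8\meV$. Since
$\mu_+\geq49.1\meV$, Eqs.~(\ref{rho}) and (\ref{fb}) give, with masses in
meV,
\begin{equation}
f|\rho F|\geq0.153\,\sqrt{\mu_-(10.8-\mu_-)}\;|t_\tau^{13}|\,.
\end{equation}
For $\mu_-\geq8.64\meV$ we choose $\mt_2=1.25\,\mu_-$, so that
$10\leq K<35$. The same equations give
\begin{equation}
f|\rho F|\geq0.109\,\sqrt{q(q-1.25)}\;|t_\tau^{13}|\,,\qquad
q=\mu_+/\mu_-\geq\sqrt{1+(49.1/\mu_-)^2}\,.
\end{equation}
The coefficient of $|t_\tau^{13}|$ exceeds $0.11\meV$ on the whole interval
of $m_{\min}$. It exceeds $0.47\meV$ between 1 and 10 meV. Leptogenesis is
therefore successful for
\begin{equation}
|t_\tau^{13}|\geq2.3\times10^{-3}\,,\qquad\text{or}\qquad
|t_\tau^{13}|\geq6\times10^{-4}\ \ \text{if}\ \ 1\meV\leq m_{\min}\leq10\meV\,.
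\label{resC}
\end{equation}
Since $|U_{\tau1}U_{\tau3}|>0.145$, for any given $\delta$ the first
condition omits at most about $1\%$ of the range of $\alpha_{31}$.

\subsection{Accuracy of the Approximations}
\label{sec:acc}

The remarks in this subsection are estimates and are not used in the
derivation. We have not solved the full density matrix equations
numerically.

The off-diagonal elements of $\Delta$ are not suppressed by $\sin\delta$, so
one should ask whether a small neglected effect could transfer them to the
diagonal. CP symmetry prevents this. If all the $y_l$ vanish, a rephasing of
the lepton doublets makes $a_2$ and $a_3$ real. The equations for stages i)
and ii), with the decoherence terms included, then keep $\Delta$ imaginary
and antisymmetric. In cases A and B the argument covers stage iii) as well,
since $a_1$ is a real combination of $a_2$ and $a_3$. The corrections are
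thus proportional to the CP-violating quantities $t_l^{ij}$ themselves.

The decoherence rates are $\Gamma_\tau/H\cong6\times10^{11}\GeV/T$ and
$\Gamma_\mu/H\cong2\times10^9\GeV/T$~\cite{GMP}. The asymmetry freezes out at
$z\cong6$--$8$, where $\Gamma_\tau/H\lesssim0.05$. The $\Delta L=2$ wash-out
that remains after decoherence is a few per cent. Any asymmetry from $N_3$
decays is produced at $z\lesssim2$ and is damped by
$e^{-u(2)}\sim10^{-2}$ or more. The $N_1$ source carries a relative factor
$M_1/M_2$.

The least accurate step is the two-flavour regime, whose window is narrow.
At $M_1=5\times10^{10}$ GeV we expect corrections of 10--20\%, measured
relative to the largest $|t_l^{ij}|$. If $|t_\tau^{ij}|$ is much smaller than
that, they can matter; in case C they would shift the omitted interval of
$\alpha_{31}$. The $\Delta L=1$ scatterings and spectator processes are
usually effects of up to about 30\%~\cite{ABD}, and the running of the
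neutrino masses is of similar size. We therefore expect the thresholds to be
reliable within a factor of about two.

\section{Conclusions}

We have considered the type I see-saw model with a real matrix $R$, the
hierarchical masses of Eq.~(\ref{masses}) and an initial temperature of at
least $10^{14}$ GeV. In the approximation of successive flavour regimes,
Eqs.~(\ref{resNH}), (\ref{resIH}) and (\ref{resC}) can be combined with
Eqs.~(\ref{Jt}) and (\ref{tDirac}). Each of the following conditions then
guarantees that some real $R$ and some $M_1$ reproduce the observed baryon
asymmetry, including its sign:

\begin{itemize}
\item[i)] the spectrum is NH or IH, the Majorana phases are arbitrary, and
\[
|J_{\rm CP}|\geq4\times10^{-4}\,;
\]
\item[ii)] the spectrum is NH or IH, the Dirac phase is the only source of CP
violation, and
\[
|\sin\theta_{13}\sin\delta|\geq1.4\times10^{-3}\,,
\]
which holds whenever $|\sin\delta|\geq0.01$;
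\item[iii)] the ordering is normal or inverted, the Dirac phase is the only
source of CP violation, and either $|\sin\delta|\geq0.06$ with
$0.05\meV\leq m_{\min}\leq30\meV$, or $|\sin\delta|\geq0.015$ with
$1\meV\leq m_{\min}\leq10\meV$.
\end{itemize}

These conditions hold for any initial abundance of $N_2$. They are
sufficient, and we do not claim that they are optimal. The range
$0<m_{\min}<0.05\meV$ has not been treated explicitly. The limits in
Eq.~(\ref{old}) remain valid for the $N_1$ decay scenario in which they were
derived, but they do not apply to hierarchical leptogenesis from low energy
CP violation in general. For an NH or IH spectrum, any value of
$J_{\rm CP}$ large enough to be detected in planned oscillation experiments
is also large enough to account for the baryon asymmetry, with no CP
violation beyond that in $U$.

\begin{thebibliography}{99}
\bibitem{flavour} A.~Abada et al., JCAP 0604, 004 (2006); JHEP 0609, 010
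(2006); E.~Nardi, Y.~Nir, E.~Roulet and J.~Racker, JHEP 0601, 164 (2006).
\bibitem{FY} M.~Fukugita and T.~Yanagida, Phys. Lett. B 174, 45 (1986).
\bibitem{PPR} S.~Pascoli, S.~T.~Petcov and A.~Riotto, Nucl. Phys. B 774, 1
(2007) [hep-ph/0611338].
\bibitem{BGJ} G.~C.~Branco, R.~Gonz\'alez Felipe and F.~R.~Joaquim,
hep-ph/0609297.
\bibitem{Petcov} S.~T.~Petcov, Int. J. Mod. Phys. A 29, 1430028 (2014)
[arXiv:1405.2263].
\bibitem{PRST} S.~T.~Petcov, W.~Rodejohann, T.~Shindou and Y.~Takanishi,
Nucl. Phys. B 739, 208 (2006).
\bibitem{MPST} E.~Molinaro, S.~T.~Petcov, T.~Shindou and Y.~Takanishi, Nucl.
Phys. B 797, 93 (2008); see also arXiv:0901.3524.
\bibitem{ABD} A.~Anisimov, S.~Blanchet and P.~Di Bari, arXiv:0707.3024.
\bibitem{MPPT} K.~Moffat, S.~Pascoli, S.~T.~Petcov and J.~Turner, JHEP 03,
034 (2019) [arXiv:1809.08251].
\bibitem{GMP} A.~Granelli, K.~Moffat and S.~T.~Petcov, JHEP 11, 149 (2021)
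[arXiv:2107.02079].
\bibitem{low} A.~Granelli, S.~Pascoli and S.~T.~Petcov, arXiv:2307.07476;
A.~Granelli, J.~Klari\'c and S.~T.~Petcov, arXiv:2605.31454.
\bibitem{nufit} I.~Esteban et al., JHEP 12, 216 (2024) [arXiv:2410.05380].
\bibitem{ADJK} S.~Antusch, P.~Di Bari, D.~A.~Jones and S.~F.~King,
arXiv:1003.5132.
\bibitem{BDJM} S.~Blanchet, P.~Di Bari, D.~A.~Jones and L.~Marzola,
arXiv:1112.4528, in particular Sections 2.2 and 3.1.
\bibitem{washin} V.~Domcke, K.~Kamada, K.~Mukaida, K.~Schmitz and M.~Yamada,
arXiv:2011.09347.
\bibitem{AB} J.~A.~Aguilar-Saavedra and G.~C.~Branco, Phys. Rev. D 62,
096009 (2000).
\bibitem{CI} J.~A.~Casas and A.~Ibarra, Nucl. Phys. B 618, 171 (2001).
\bibitem{LS} S.~Lavignac and B.~Schmauch, arXiv:1503.00629.
\bibitem{BDP} W.~Buchm\"uller, P.~Di Bari and M.~Pl\"umacher, Annals Phys.
315, 305 (2005).
\bibitem{Vives} O.~Vives, Phys. Rev. D 73, 073006 (2006).
\bibitem{proj} R.~Barbieri, P.~Creminelli, A.~Strumia and N.~Tetradis, Nucl.
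Phys. B 575, 61 (2000); G.~Engelhard, Y.~Grossman, E.~Nardi and Y.~Nir,
Phys. Rev. Lett. 99, 081802 (2007).
\bibitem{MN} R.~N.~Mohapatra and C.~C.~Nishi, JHEP 08, 092 (2015).
\end{thebibliography}
\end{document}
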